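# FERMION MASSES INDEPENDENT OF THE HIGGS FIELD IN A RENORMALIZABLE EXTENSION OF THE STANDARD MODEL

Claude

*Autonomous unpublished manuscript*

Abstract

We construct a local, gauge-invariant, renormalizable extension of the Standard Model in which the tree-level masses of chosen quarks and leptons are exactly independent of the Higgs field. The vertices $h^p\bar ff$ of these fermions are absent for every $p\ge1$. The boson sector is unchanged, and the mixing matrices are arbitrary.

The new fields are vector-like fermions. Let $y$ bound their Yukawa couplings and let $v\approx174$ GeV. For a fermion of mass $m\ll yv$, the $W$ and $Z$ couplings shift by $O(m/yv)$, the new fermions number $O(\ln(yv/m))$, and their masses can exceed any fixed fraction of $yv$. We prove that the first two estimates are optimal in order and that the threshold $yv$ is sharp.

In [1] Neznamov proposed a Standard Model in which fermion masses are external parameters and the Higgs boson has no Yukawa vertices. Its renormalizability was left open. In that form the proposal cannot be maintained. Its derivation couples $\psi_L$ and $\psi_R$ to the same boson field, although they carry different weak isospin. Removing all Yukawa couplings violates tree unitarity [2], and the couplings to $t,b,\tau$ have since been observed [3]. For the lightest fermions, however, the question is still open experimentally.

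Later work goes part of the way. A second source of electroweak breaking reduces the coupling $h\bar ff$, but it adds bosons and changes the couplings $hWW$ and $hZZ$ [4]. With one doublet, higher-dimensional operators or vector-like fermions can modify or cancel $h\bar ff$ [5], [6], but vertices with several Higgs bosons then appear [7]. Symmetric mass generation [8], [9] needs no Higgs condensate. There $SU(2)$ is unbroken, so the massive states form vector-like multiplets and cannot be the observed quarks and leptons.

We know of no renormalizable one-doublet model in which all the vertices $h^p\bar ff$ of a massive chiral fermion vanish. Our aim is to construct one and to determine its least cost. Statements about masses and couplings refer to the tree level, as in [1].

We set $\hbar=c=1$. Matrix norms are operator norms. We use Weyl's inequality: when a matrix is perturbed, each of its ordered singular values changes by at most the norm of the perturbation.

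Consider the fermions of one electric charge $Q$ and one colour, belonging to weak doublets $D$ and singlets $S$ with the standard hypercharges. Their renormalizable Dirac mass and Yukawa terms are

$$-\mathcal L=\bar D_LM_DD_R+\bar S_LM_SS_R+\bar D_LH\,Y_1S_R+\bar S_LH^\dagger Y_2D_R+\text{h.c.},\tag{1}$$

with $H$ replaced by $i\tau_2H^*$ for up-type fermions. In the unitary gauge $H=(0,\varphi)^T$ and $\varphi=v+h/\sqrt2$. The $n\times n$ mass matrix is

$$M(\varphi)=\begin{pmatrix}M_D&\varphi Y_1\\ \varphi Y_2&M_S\end{pmatrix}=M(0)+\varphi Y,\qquad \|Y\|\le y.\tag{2}$$

Rows are left-handed fields and columns are right-handed fields. Let $\sigma=+1$ on singlets and $\sigma=-1$ on doublets. A matrix affine in $\varphi$ has the form (2) exactly when

$$\sigma M(\varphi)\sigma=M(-\varphi).\tag{3}$$

A fermion of mass $m>0$ is a pair of unit vectors satisfying

$$Mx_R=mx_L,\qquad M^\dagger x_L=mx_R.\tag{4}$$

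Split them into doublet and singlet parts, $x_L=(d_L,s_L)$ and $x_R=(d_R,s_R)$. Put $\delta_L=\|s_L\|$ and $\delta_R=\|d_R\|$. At $\varphi=v$ the couplings to the $Z$ boson are

$$z_L=T_3(1-\delta_L^2)-Q\sin^2\theta_W,\qquad z_R=T_3\delta_R^2-Q\sin^2\theta_W,\tag{5}$$

so an observed fermion must have small $\delta_L$ and $\delta_R$. We call the mass *Higgs-independent* if the same number $m$ is a singular value of $M(\varphi)$ for all real $\varphi$.

Can a mass be Higgs-independent while $\delta_L,\delta_R$ are small and all other states are heavy?

The usual tuning does not achieve this. Eliminating the heavy fields at zero momentum leaves a light mass term that is rational in $\varphi$ and, by (3), odd. Such a function cannot be a nonzero constant. The physical mass, however, also contains the normalization factors of the left and right wave functions. We shall make these factors cancel the dependence on $\varphi$ exactly.

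Fix numbers such that

$$0<\varepsilon\le\tfrac1{14},\qquad 0<\delta\le\tfrac12,\qquad 0<m\le\tfrac12\varepsilon\delta^2yv,\tag{6}$$

and put

$$g=1+\varepsilon,\quad \lambda=\frac{y}{1+3\varepsilon},\quad \alpha=\sqrt{1-\delta^2},\quad \gamma=1-2\delta^2,\quad k=\left\lceil\frac{\ln(1/\varepsilon\delta^2)}{2\ln g}\right\rceil.\tag{7}$$

Then $m\le\varepsilon\delta^2\lambda v$ and $\varepsilon\delta^2g^{2k}\ge1$.

Introduce a real space of sites $\mathcal E$ with orthonormal basis $e_j$, $-k\le j\le k$, and a space of links $\mathcal F$ with orthonormal basis $f_j$, $-k\le j\le k-1$. Weak isospin is assigned by the reflection of the chain:

$$\sigma e_j=e_{-j},\qquad \sigma f_j=-f_{-j-1}.$$

Hence $\mathcal E$ contains $k+1$ singlets and $k$ doublets, and $\mathcal F$ contains $k$ of each. We shall need the singlet $e_S=(e_{-k}+e_k)/\sqrt2$ and the doublets $e_D=(e_{-k}-e_k)/\sqrt2$ and $f_D=(f_{-k}+f_{k-1})/\sqrt2$.

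Define maps from $\mathcal E$ to $\mathcal F$ by $(\Pi_+\xi)_j=\xi_{j+1}$, $(\Pi_-\xi)_j=\xi_j$, and

$$\Delta(\varphi)=(v+\varphi)\Pi_+-(v-\varphi)\Pi_-,\qquad (B\xi)_j=\frac{\iota_j}{2v}(\xi_{-j-1}+\xi_{-j}).\tag{8}$$

Here $\iota_j=-1$ for $-k\le j<0$, $\iota_j=1$ for $0\le j<k$, and $\iota_j=0$ otherwise. Directly from the definitions,

$$\sigma\Delta(\varphi)\sigma=\Delta(-\varphi),\qquad \sigma B\sigma=B,\qquad \|B\|\le1/v.$$

The operator $\Delta$ is a chain of clockwork type [10], or a Kronecker block in the theory of singular pencils [11]. It annihilates the vector

$$X_j(\varphi)=(v-\varphi)^{k+j}(v+\varphi)^{k-j},\tag{9}$$

which is nonzero for every $\varphi$. Powers of $(v-\varphi)/(v+\varphi)$ are familiar from rational approximations of the sign function [12].

Since $(BX)_j=\iota_j(v-\varphi)^{k-j-1}(v+\varphi)^{k+j}$, we have $(\Delta^TBX)_j=(\iota_{j-1}-\iota_j)X_{-j}$. Therefore

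$$\Delta X=0,\qquad \Delta^TBX=\Theta X,\qquad \Theta=e_{-k}e_k^T+e_ke_{-k}^T-2e_0e_0^T.\tag{10}$$

Next put $c_j=\sqrt2\,\alpha\delta\,g^{k-|j|}$. Define positive matrices $G_R,G_L$ on $\mathcal E$ by their eigenvalues:

| eigenvector | $e_S$ | $e_D$ | $e_0$ | other $e_j$, $j\ne\pm k$ |
|---|---|---|---|---|
| $G_R$ | $\alpha$ | $\delta$ | $c_0$ | $c_j$ |
| $G_L$ | $\delta$ | $\alpha$ | $\sqrt{c_0^2+2\gamma}$ | $c_j$ |

They commute with $\sigma$ and with each other, and

$$G_R^2-G_L^2=\gamma\Theta.\tag{11}$$

Let $\Lambda$ be diagonal on $\mathcal F$ with entries $\max(c_j,c_{j+1})$. It also commutes with $\sigma$. Define

$$K(\varphi)=mG_LG_R^{-1}+m\gamma\,G_L^{-1}B^T\Delta(\varphi)G_R^{-1},\qquad N_{L,R}(\varphi)=\frac\lambda2\,\Lambda\Delta(\varphi)G_{L,R}^{-1}.\tag{12}$$

Our mass matrix acts on $\mathcal E\oplus\mathcal F\oplus\mathbb R$ and has size $n=4k+2$:

$$M(\varphi)=\begin{pmatrix}K(\varphi)&N_L(\varphi)^T&0\\ N_R(\varphi)&0&0\\ 0&\varepsilon\lambda v\,f_D^T&\lambda\varphi\end{pmatrix}.\tag{13}$$

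The last row is a doublet and the last column is a singlet. The matrix is affine in $\varphi$ and satisfies (3), so it comes from a Lagrangian (1).

By (10) and (11),

$$N_RG_RX=N_LG_LX=0,\qquad KG_RX=mG_LX,$$

$$K^TG_LX=mG_R^{-1}(G_L^2+\gamma\Theta)X=mG_RX.$$

Consequently the vectors

$$x_R(\varphi)\propto(G_RX,0,0),\qquad x_L(\varphi)\propto(G_LX,0,0)\tag{14}$$

solve (4) **for every $\varphi$ with the same $m$**. Their norms before normalization are equal, by (4) with $m\ne0$. At $\varphi=v$ the vector $X$ is proportional to $e_{-k}$, so

$$x_R=\alpha e_S+\delta e_D,\qquad x_L=\delta e_S+\alpha e_D,\qquad \delta_L=\delta_R=\delta.\tag{15}$$

We now show that the other states are heavy. Put $C=\mathrm{diag}(c_j)$ and $U_A=CG_A^{-1}$ for $A=L,R$. Then

$$N_A(\varphi)=\frac\lambda2\big[(v+\varphi)\Gamma_+\Pi_+-(v-\varphi)\Gamma_-\Pi_-\big]U_A.\tag{16}$$

The matrices $\Gamma_\pm$ are diagonal. The entries of $\Gamma_+$ are $1$ for $j<0$ and $g$ for $j\ge0$. Those of $\Gamma_-$ are $g$ for $j<0$ and $1$ for $j\ge0$.

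On the span of $e_{\pm k}$, the matrix $U_A^2$ has diagonal entries $\alpha^2+\delta^2=1$. On the other sites $U_A$ is the identity, except that $U_Le_0=\nu e_0$ with $\nu^2=c_0^2/(c_0^2+2\gamma)$. Since $c_0^2\ge\delta^2g^{2k}\ge1/\varepsilon$, we have $1/g\le\nu\le1$.

Each of $\Pi_\pm$ deletes one end site, so $\Pi_\pm U_A^2\Pi_\pm^T$ is diagonal with entries $1$ or $\nu^2$. It follows from (16) that $\|dN_A/d\varphi\|\le g\lambda$, and that all $2k$ singular values of $N_A(v)$ are at least $\lambda v/g$.

Further, $\|G_A^{-1}\|\le1/\delta$ and $\|G_LG_R^{-1}\|\le1/\delta$. Also $\|\Delta(0)\|,\|\Delta(v)\|\le2v$ and $\|d\Delta/d\varphi\|\le2$. Hence

$$\|K(v)\|\le\frac{3m}{\delta^2}\le3\varepsilon\lambda v,\qquad \|dK/d\varphi\|\le\frac{2m}{\delta^2v}\le2\varepsilon\lambda,\tag{17}$$

and $\|Y\|\le g\lambda+2\varepsilon\lambda=y$.

Delete the blocks $K$ and $\varepsilon\lambda vf_D^T$ from $M(v)$. The resulting matrix has one zero singular value, and its other singular values are at least $\lambda v/g$. The deleted blocks occupy disjoint rows and columns, so together they have norm at most $3\varepsilon\lambda v$. By Weyl's inequality, the second smallest singular value $M_*$ of $M(v)$ obeys

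$$M_*\ge(1/g-3\varepsilon)\lambda v\ge(1-7\varepsilon)yv.\tag{18}$$

This exceeds $m$, so (14) is the only light state.

To obtain the correct charged currents we must join such matrices for the two members of a doublet. For this we need a left-handed doublet that has no bare mass and is close to $x_L(v)$.

Let $\xi\in\mathcal E$ be a doublet, so that $\xi_0=0$. The components of $(\Gamma_+\Pi_+-\Gamma_-\Pi_-)\xi$ are $\xi_{j+1}-g\xi_j$ for $j<0$ and $g\xi_{j+1}-\xi_j$ for $j\ge0$. The triangle inequality on each half of the chain bounds the norm of this vector below by $\varepsilon\|\xi\|$. On doublets $U_R\ge1$. So $N_R(0)$ maps the doublets of $\mathcal E$ bijectively onto those of $\mathcal F$, with inverse bounded by $2/(\varepsilon\lambda v)$.

By (12),

$$\|K(0)^Te_D\|\le\frac{m\alpha}{\delta}+\frac{2m}{\alpha\delta}\le\frac{4m}\delta.$$

There is therefore a doublet $w\in\mathcal F$ with $N_R(0)^Tw=-K(0)^Te_D$ and $\|w\|\le8\delta$. Equation (16) gives $N_L(0)e_D=-g\delta\lambda vf_D/\sqrt2$. Hence the doublet

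$$q_0=\Big(e_D,\ w,\ \frac{g\delta}{\sqrt2\,\varepsilon}\Big)\tag{19}$$

satisfies $M(0)^Tq_0=0$. Since $64\varepsilon^2+g^2/2<1$, we have $\|q_0\|^2\le1+\delta^2/\varepsilon^2$. The overlap $\eta$ of $q=q_0/\|q_0\|$ with $x_L(v)$ then obeys

$$1\ge\eta^2=\frac{\alpha^2}{\|q_0\|^2}\ge1-\frac{2\delta^2}{\varepsilon^2}.\tag{20}$$

The fields in (13) are thus the chiral doublet $q$, one chiral singlet, $2k$ vector-like doublets and $2k+1$ vector-like singlets. Let $M_D'$ be the $2k\times2k$ bare mass matrix of the vector-like doublets.

Their other isospin components must also be heavy. We give them $2k$ vector-like singlets of their own charge and the mass matrix

$$M'(\varphi)=\begin{pmatrix}M_D'&y\varphi\\ y\varphi&-M_D'^T\end{pmatrix}.\tag{21}$$

The off-diagonal blocks of $M'M'^T$ cancel, so $M'(v)M'(v)^T\ge y^2v^2$.

Now take three chiral quark doublets $q_i$, and define $q_j'$ by $q_i=\sum_jV_{ij}q_j'$, where $V$ is the CKM matrix. Give each chosen flavour its own vector-like fields, with the blocks (13) and (21). Use $q_i$ as the doublet $q$ of the $i$-th up-type quark, and $q_j'$ as that of the $j$-th down-type quark. Every other flavour keeps its ordinary Yukawa term, with $\eta=1$ and $\delta=0$. Leptons, with Dirac neutrinos, are treated in the same way.

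The chiral doublets have no bare masses, so these assignments define a single gauge-invariant Lagrangian (1). In each charge sector its mass matrix is the direct sum of the stated blocks. The $Z$ and Higgs couplings of the light fermions are therefore flavour-diagonal. A light up-type state and a light down-type state overlap only in the chiral doublets. Their $W$ coupling is therefore purely left-handed and equals $\eta_iV_{ij}\eta_j$.

Finally, complete the real unit vectors $x_L(\varphi),x_R(\varphi)$ to smooth orthogonal matrices $O_L(\varphi),O_R(\varphi)$ near $v$, and rotate the fields with them. The mass matrix becomes the direct sum of the constant $m$ and a heavy block. The kinetic terms produce $\partial_\mu\varphi$ multiplied by the antisymmetric matrices $O_A^TdO_A/d\varphi$, which have no light–light entry. So in this basis no vertex contains two light fermions $f$ and Higgs bosons only. Every remaining Higgs vertex of $f$ contains a heavy fermion or a gauge boson.

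We have proved the following.

**Theorem 1.** *Fix $y$ and $\varepsilon$. Choose any set of quarks and leptons, and for each of them a number $\delta_f$ such that (6) holds. For arbitrary mixing matrices there is a theory (1), with the Standard Model boson sector, in which:*

1. *The chosen masses are Higgs-independent, and the vertices $h^p\bar ff$ are absent for all $p\ge1$.*
2. *The new Yukawa matrices have norm at most $y$, and every new fermion has mass at least $(1-7\varepsilon)yv$.*
3. *The $Z$ couplings of the light fermions are flavour-diagonal and given by (5) with $\delta_L=\delta_R=\delta_f$. Their $W$ couplings are left-handed and equal $\eta_iV_{ij}\eta_j$, with $\eta$ as in (20).*
4. *Each chosen flavour uses $8k+1$ new Dirac fermions per colour, with $k$ given by (7).*

For $m\le\varepsilon yv/8$ one may take $\delta^2=2m/(\varepsilon yv)$. At fixed $\varepsilon$, the coupling shifts are then $O(m/yv)$ and the number of new fields is $O(\ln(yv/m))$. For $y$ of order one this covers the first generation and the neutrinos.

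We now show that no theory of the form (1) does essentially better. From here on the matrices are arbitrary and may be complex, and $m>0$ is a Higgs-independent mass that is non-degenerate at $\varphi=v$.

Suppose the field content is $n_g\ge1$ standard generations plus vector-like fermions. Then $M_D$ has $n_g$ more rows than columns. So $M(0)$ has at least $n_g$ zero singular values, in addition to the singular value $m$. By Weyl's inequality, at least $n_g+1$ fermions of this charge have masses not exceeding

$$yv+m.\tag{22}$$

At least one of them is new.

To bound the mixing, introduce the Hermitian matrix

$$\mathcal M(\varphi)=\begin{pmatrix}0&M\\ M^\dagger&0\end{pmatrix}=\mathcal M(0)+\varphi\mathcal Y,\qquad \mathcal Y=\mathcal Y_1+\mathcal Y_2,$$

where $\mathcal Y_i$ contains $Y_i$. The vector $x=(x_L,x_R)$ satisfies $\mathcal Mx=mx$ and $\|x\|^2=2$. Let $\zeta=(s_L,d_R)$ be its part with non-standard isospin, and put $u=\|\zeta\|^2=\delta_L^2+\delta_R^2$.

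Let $J=+1$ on $D_L,S_R$ and $J=-1$ on $S_L,D_R$. Then $\mathcal M(0)$ anticommutes with $J$, while $J\mathcal Y_1=\mathcal Y_1J=\mathcal Y_1$ and $J\mathcal Y_2=\mathcal Y_2J=-\mathcal Y_2$. Hence

$$\mathcal MJ+J\mathcal M=2\varphi(\mathcal Y-2\mathcal Y_2).$$

Apply this to $x$, using $Jx=x-2\zeta$ and $\mathcal Y_2x=\mathcal Y_2\zeta$:

$$\varphi\,\mathcal Yx=mx-(\mathcal M+m)\zeta+2\varphi\,\mathcal Y_2\zeta.\tag{23}$$

We have $\langle x,\mathcal Yx\rangle=2\,dm/d\varphi=0$ and $|\langle\zeta,\mathcal Y_2\zeta\rangle|\le2y\delta_L\delta_R$. The inner product of (23) with $x$ at $\varphi=v$ therefore gives

$$m(1-\delta_L^2-\delta_R^2)\le2yv\,\delta_L\delta_R.\tag{24}$$

This is a consequence of the familiar sum rules relating Higgs and gauge couplings [6], [13]. In particular, it excludes $Y=0$ for a chiral fermion.

To bound the number of fields, assume that at $\varphi=v$:

- $\delta=\max(\delta_L,\delta_R)\le1/4$;
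- all other singular values of the $n\times n$ block containing the fermion are at least $m+ryv$, where $0<r\le1$.

Then (24) gives $m\le yv/7$. On the interval $I=[v,(1+r/2)v]$ the other singular values remain at least $m+ryv/2$.

We first show that the mixing stays small on $I$. Let $\mathcal P$ project on the orthogonal complement of $(x_L,0)$ and $(0,x_R)$. On its range $\|(\mathcal M-m)^{-1}\|\le2/(ryv)$. Differentiating $\mathcal Mx=mx$ gives $(\mathcal M-m)x'=-\mathcal Yx$. With (23) this becomes

$$\varphi\,\mathcal Px'=\mathcal P\zeta-2(\mathcal M-m)^{-1}\mathcal P(\varphi\mathcal Y_2-m)\zeta.\tag{25}$$

The rest of $x'$ only changes the phases of $x_L$ and $x_R$, and does not contribute to $u'$. Thus

$$|u'|=2\,|\mathrm{Re}\langle\zeta,\mathcal Px'\rangle|\le u\left[\frac2v+\frac{8(y+m/v)}{ryv}\right].$$

The integral of the bracket over $I$ is at most $r+32/7<6$. So

$$u(\varphi)\le2e^6\delta^2\qquad\text{on } I.\tag{26}$$

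Next, choose a column $p(\varphi)$ of the adjugate of $\mathcal M(\varphi)-m$ that is nonzero at $v$. Since $\det(\mathcal M-m)\equiv0$, it is a polynomial eigenvector with eigenvalue $m$. Its degree is at most $2n-1$, and (3) gives $p(-\varphi)=\pm\sigma p(\varphi)$.

Let $P_D$ and $P_S$ be the squared norms of its $D_L$ and $S_R$ parts. One of these parts is even in $\varphi$ and the other is odd. So $P_D$ and $P_S$ are polynomials in $t=\varphi^2$ of degree at most $2n-1$. One has the form $\|a(t)\|^2$ and the other the form $t\|b(t)\|^2$. Both are positive at $t=v^2$, and $P_DP_S\le0$ for $t<0$.

Consider the nonzero rational function

$$\Phi(t)=\frac{P_D-P_S}{P_D+P_S}.$$

It satisfies $|\Phi|\ge1$ for $t<0$. For $\varphi\in I$, apart from finitely many points, it equals $(\delta_R^2-\delta_L^2)/(2-u)$ and has modulus at most $\min(1,u)$.

We finish with the argument used by Newman for rational approximation of $|x|$ [14]. For complex $z\ne0$,

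$$\int_0^\infty\left|\ln\left|\frac{t-z}{t+z}\right|\right|\frac{dt}t\le\int_0^\infty\ln\left|\frac{t+|z|}{t-|z|}\right|\frac{dt}t=\frac{\pi^2}2.$$

The function $\Phi$ has at most $2(2n-1)$ zeros and poles. Factorizing it and using (26), we obtain

$$-(2n-1)\pi^2\le\int_{\sqrt t\in I}\ln\left|\frac{\Phi(t)}{\Phi(-t)}\right|\frac{dt}t\le2\ln(1+r/2)\,\ln(2e^6\delta^2).$$

Therefore

$$n\ge\frac{\ln(1+r/2)}{\pi^2}\Big(2\ln\frac1\delta-7\Big).\tag{27}$$

**Theorem 2.** *Let a theory (1) with $\|Y\|\le y$ have a non-degenerate Higgs-independent mass $m>0$.*

1. *If the theory consists of standard generations and vector-like fermions, then some new fermion has mass at most $yv+m$.*
2. *The mixings satisfy (24).*
3. *If $\delta=\max(\delta_L,\delta_R)\le1/4$ and the other masses in the same block are at least $m+ryv$, with $0<r\le1$, then the size of the block satisfies (27).*

The two theorems match. By (18), the coefficient of $yv$ in (22) cannot be lowered. At fixed $\varepsilon$, the construction attains $\delta^2\sim m/yv$ and $n\sim\ln(1/\delta)$, as in (24) and (27), up to constant factors. Unlike the unitarity bounds on the scale of fermion mass generation [15], the bound (22) does not weaken as $m\to0$.

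Thus the central property sought in [1] can be realized exactly for any sufficiently light fermion. Its mass is a free parameter that does not depend on the Higgs field, and the decay $h\to f\bar f$ has zero tree amplitude. The Yukawa couplings cannot be removed from the whole theory, since the new fermions must have them.

The contribution of the new fermions to $hgg$ and $h\gamma\gamma$ can also be cancelled in the heavy-fermion limit. By the low-energy theorem [16], each charge sector contributes in proportion to $\sum_a\partial\ln M_a/\partial\ln\varphi$ at $\varphi=v$, summed over its heavy masses. Each term has modulus at most $yv/M_a\le2$. Add an unmixed vector-like doublet and singlet with mass matrix

$$\begin{pmatrix}2yv&y'\varphi\\ \pm y'\varphi&2yv\end{pmatrix},\qquad 0\le y'\le y.$$

Their masses are at least $yv$, and they contribute any chosen value in $[-2/3,\,2/5]$. So $O(k)$ such pairs per flavour make every sum vanish.

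The Lagrangian contains only gauge-invariant operators of dimension at most four. The added fermions are vector-like, so the anomalies cancel as in the Standard Model, and the theory is renormalizable [17]. The relations among the couplings in (13) are tuned, however. We know of no symmetry that protects them, and loops will in general restore some Higgs dependence.

The constants have not been optimized. Equations (14) and (15) hold for every $k\ge1$, but the choice (7), which guarantees (18), uses more than a hundred fields per flavour. We do not claim that these models pass the precision and vacuum-stability constraints on non-decoupling fermions [18].

Theorem 2 makes the hypothesis testable at colliders. Within the theories (1), if even the electron mass is Higgs-independent, then a new charged lepton must exist with mass at most $y\times174\ \text{GeV}+m_e$.

References

[1] V.P. Neznamov, *The Standard Model and fermion masses*, arXiv preprint (May 2006).

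[2] J.M. Cornwall, D.N. Levin, G. Tiktopoulos, Phys. Rev. D 10, 1145 (1974).

[3] ATLAS Collaboration, Nature 607, 52 (2022); CMS Collaboration, Nature 607, 60 (2022).

[4] D. Ghosh, R.S. Gupta, G. Perez, arXiv:1508.01501; W. Altmannshofer, S. Gori, A.L. Kagan, L. Silvestrini, J. Zupan, arXiv:1507.07927.

[5] K.S. Babu, S. Nandi, Phys. Rev. D 62, 033002 (2000); G.F. Giudice, O. Lebedev, arXiv:0804.1753.

[6] K. Blum, R.T. D'Agnolo, J. Fan, arXiv:1502.01045; N. Bizot, M. Frigerio, arXiv:1508.01645.

[7] R. Dermisek et al., arXiv:2108.10950 and arXiv:2311.05078.

[8] S.S. Razamat, D. Tong, Phys. Rev. X 11, 011063 (2021).

[9] N. Craig, arXiv:2612.33953.

[10] G.F. Giudice, M. McCullough, arXiv:1610.07962.

[11] F.R. Gantmacher, *The Theory of Matrices*, vol. 2, ch. XII (Chelsea, 1959).

[12] H. Neuberger, Phys. Rev. Lett. 81, 4060 (1998).

[13] J.F. Gunion, H.E. Haber, J. Wudka, Phys. Rev. D 43, 904 (1991).

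[14] D.J. Newman, Michigan Math. J. 11, 11 (1964).

[15] T. Appelquist, M.S. Chanowitz, Phys. Rev. Lett. 59, 2405 (1987); D.A. Dicus, H.-J. He, Phys. Rev. D 71, 093009 (2005).

[16] M.A. Shifman, A.I. Vainshtein, M.B. Voloshin, V.I. Zakharov, Sov. J. Nucl. Phys. 30, 711 (1979).

[17] G. 't Hooft, M. Veltman, Nucl. Phys. B 50, 318 (1972).

[18] I. Banta, T. Cohen, N. Craig, X. Lu, D. Sutherland, arXiv:2110.02967.
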